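# Convergence of Variational Perturbation Theory for the Fokker-Planck Equation at All Times and Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a variational resummation of the divergent weak-coupling series converges to the time-dependent solution of the Fokker-Planck equation with cubic drift. The error at order $N$ is at most $e^{-c\sqrt N}$, for every positive coupling constant and uniformly from any positive time up to the stationary limit. For positive damping this holds for the usual $\delta$-expansion of the transition density, and the power $\sqrt N$ is sharp. For a deep double well the same expansion is shown to diverge in the stationary limit. An explicit logarithmic counterterm restores uniform convergence for every barrier height.

## I. INTRODUCTION

A macroscopic variable $x$ subject to additive white noise has a probability density that obeys the Fokker-Planck (FP) equation [1]

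$$\partial_tP=-\partial_x[K(x)P]+D\,\partial_x^2P. \tag{1}$$

Near a symmetry-breaking instability, such as the laser threshold, the drift takes the form

$$K(x)=-\gamma x-gx^3,\qquad g>0. \tag{2}$$

It describes an anharmonic oscillator for $\gamma>0$ and a double well for $\gamma<0$. No closed solution is known, and the expansion in $g$ diverges.

Variational perturbation theory (VPT) [2], also known as the optimized $\delta$-expansion and closely related to order-dependent mappings [3], reorganizes such a series around a trial system that changes with the order $N$. Its convergence is understood for equilibrium quantities. The error is $e^{-cN}$ for the zero-dimensional quartic integral [4] and $e^{-c\sqrt N}$ for its logarithm [5]. For the partition function of the quantum oscillator it is $e^{-cN^{2/3}}$, though not uniformly in the inverse temperature [6]. Convergence is also known for the free energy [7] and the energy levels [8] of the single well. For the levels of the double well, the proof of Ref. [8] requires sufficiently strong coupling.

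VPT was carried over to Markov processes by Kleinert, Pelster, and Putz [9] and by Okopińska [10]. Dreger, Pelster, and Hamprecht [11] generated the series for (2) recursively and inferred exponential convergence from numerical comparisons. Their evidence consists of the stationary normalization constant up to order 120 and the time-dependent density up to order three at a single time. For a weakly coupled double well they had to switch between branches of the variational parameter. To our knowledge, convergence of the time-dependent density has not been proved for any parameters.

Here we give a proof for all $g>0$ and all real $\gamma$, with a bound that does not deteriorate as $t\to\infty$. We use the perturbation coefficients of Ref. [11], but resum the density rather than its logarithm. As in Refs. [5, 7], the variational parameter is prescribed as a function of $N$, so no branch has to be selected. The main difficulty is that the remainder involves FP operators with large, nearly imaginary damping, whose evolution must be controlled for arbitrarily long times.

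Section II expresses the density through a single Weyl function. Sections III and IV bound this function for moderate and for large complex damping. Section V defines the resummation and derives the main result, Eq. (33). Section VI shows that the rate is sharp and that the usual expansion fails for a deep double well. Section VII is a summary.

## II. FOKKER-PLANCK EQUATION

### A. Definitions

We measure $x$, $t$, and $\gamma$ in units of $(D/g)^{1/4}$, $(gD)^{-1/2}$, and $(gD)^{1/2}$, so that $g=D=1$. The model is embedded in the family of drifts $-W$ with

$$W=\Phi'=\omega x+\lambda x^3,\qquad \Phi=\tfrac12\omega x^2+\tfrac14\lambda x^4. \tag{3}$$

The transition density is written $P(x,t|x_0;\omega,\lambda)$. Throughout, $R=1+|x|+|x_0|$, and $c,C$ are positive constants that may change from line to line. They are absolute in Secs. II and IV.

### B. Weak-Coupling Expansion

For $\omega>0$ and $\lambda\ge0$ the Feynman-Kac formula gives

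$$P=\frac{e^{[\Phi(x_0)-\Phi(x)]/2-(x-x_0)^2/4t}}{\sqrt{4\pi t}}\left\langle\exp\left[-\int_0^t\left(\frac{W^2}4-\frac{W'}2\right)dt'\right]\right\rangle, \tag{4}$$

where the average runs over Brownian bridges from $x_0$ to $x$. Since $W^2/4-W'/2\ge-\omega/2-9\lambda/8\omega$, dominated convergence shows that $P$ is smooth in $(\omega,\lambda)$ up to $\lambda=0$. Its Taylor series

$$P\sim\sum_{n\ge0}\lambda^nP_n(x,t|x_0;\omega) \tag{5}$$

is the weak-coupling expansion. Each $P_n$ is a Gaussian times a polynomial and can be computed by the recursion of Ref. [11] for a point initial distribution.

### C. Laplace Representation

Consider the equation

$$v''=(U+p)v,\qquad U=\tfrac14W^2+\tfrac12W'. \tag{6}$$

By Sibuya's theorem for polynomial potentials [12], it has a solution that is holomorphic in $x,p,\omega\in\mathbb C$ and $\operatorname{Re}\lambda>0$, with

$$v=x^{-3}e^{-\Phi/2}[1+o(1)],\qquad v'=-\tfrac12\lambda e^{-\Phi/2}[1+o(1)] \tag{7}$$

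as $x\to\infty$ in $|\arg\lambda+4\arg x|\le\pi/2$. Its Weyl function is

$$Y(p)=-v'(0)/v(0). \tag{8}$$

The function $e^{\Phi/2}(v'-Wv/2)$ solves the backward equation $u''-Wu'=pu$ and has derivative $pe^{\Phi/2}v$. Normalized to $u(0)=1$, it equals $u=u_e-(p/Y)u_o$. Here $u_e$ and $u_o$ are the even and odd solutions with $u_e(0)=u_o'(0)=1$, which are entire in all parameters. Gronwall's inequality applied to $(1+|p|^{1/2})|u|+|u'|$ gives, on $[-R,R]$,

$$|u_e|,|u_o|\le\exp\left[R\left(1+|p|^{1/2}+|\omega|R+|\lambda|R^3\right)\right]. \tag{9}$$

For real $\omega$ and $\lambda>0$, the generator $\partial_x^2-W\partial_x$ is self-adjoint and nonpositive in $L^2(e^{-\Phi}dx)$. The Laplace transform of $P$ is its Sturm-Liouville Green function

$$e^{-\Phi(x)}\,\frac{Y}{2p}\,u(x_>)\,u(-x_<),$$

where $x_>$ and $x_<$ are the larger and smaller of $x,x_0$.

Let $\Sigma_\eta$ be the closed sector $|\arg p|\le\pi/2+\eta$, with $0<\eta\le1/10$. We invert the transform along the contour $\mathcal C$ formed by the arc $|p|=1/t$ in $\Sigma_\eta$ and the two edges of $\Sigma_\eta$ beyond it. The mixed terms $u_eu_o$ are entire in $p$ and integrate to zero by (9). Hence $P=\mathcal I[Y,1/Y]$, where

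$$\mathcal I[A,B]=\frac{e^{-\Phi(x)}}{4\pi i}\int_{\mathcal C}e^{pt}\left[\frac Ap\,u_e(x)u_e(x_0)-pB\,u_o(x)u_o(x_0)\right]dp. \tag{10}$$

We use (10) to continue $P$ to complex parameters. Let $|\lambda|\le2$, and let $A,B$ be holomorphic on $\Sigma_\eta$ with

$$|A|+|B|\le M(1+|\omega|+|p|)^{1/2}.$$

By (9), the integrand together with the prefactor is bounded by

$$M\exp\left[C\left(|\omega|R^2+R^4+R|p|^{1/2}\right)\right]\frac{|e^{pt}|}{|p|}.$$

On the edges we have $|e^{pt}|=e^{-t|p|\sin\eta}$ and $CR|p|^{1/2}\le\frac12t|p|\sin\eta+C'R^2/(t\eta)$. The integral therefore converges locally uniformly in the parameters, and

$$|\mathcal I[A,B]|\le M\exp\left\{C\left[|\omega|R^2+R^4+R^2(1+t^{-1})/\eta\right]\right\}. \tag{11}$$

This bound stays finite as $t\to\infty$. The problem is thus reduced to controlling $Y$ and $1/Y$ on a sector $\Sigma_\eta$.

### D. Flux Identity

For this purpose we use a variant of Green's transform along complex paths [13]. Let $x(\sigma)$ start at the origin with $dx/d\sigma=e^{i\vartheta(\sigma)}$, and let $\chi$ be a constant angle. For any solution of (6), the flux $J=-\operatorname{Re}[e^{i(\chi-\vartheta)}\bar vv']$ obeys

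$$-\frac{dJ}{d\sigma}=\operatorname{Re}\,e^{i\chi}\left[e^{-2i\vartheta}|v'|^2+(U+p)|v|^2-i\frac{d\vartheta}{d\sigma}e^{-i\vartheta}\bar vv'\right]. \tag{12}$$

Suppose that $v\not\equiv0$, that $J$ vanishes at the far end of the path, and that

$$-dJ/d\sigma\ge b\left(|v'|^2+Q|v|^2\right),\qquad Q(\sigma)\ge k^2, \tag{13}$$

with constants $b,k>0$. Suppose also that $|U+p|\le Ck^2$ for $0\le\sigma\le1/k$. We apply the elementary inequality

$$|h(0)|^2\le2\int_0^{1/k}\left(k|h|^2+|h'|^2/k\right)d\sigma$$

to $h=v$ and $h=v'$, and then integrate (13). This gives

$$k|v(0)|^2+|v'(0)|^2/k\le CJ(0)/b\le C|v(0)v'(0)|/b.$$

Hence $v(0)v'(0)\neq0$, and the ratio (8) satisfies

$$|Y|/k+k/|Y|\le C/b. \tag{14}$$

## III. STABILITY FOR COMPLEX DAMPING

We call $\omega$ *stable* if, for $\lambda=1$, the solution (7) has $v(0)v'(0)\ne0$ whenever $\operatorname{Re}p\ge0$. If this product vanishes, then $v$ is an odd or even eigenfunction of $-\partial_x^2+U$ on the real line, with eigenvalue $-p$.

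### A. Right Half-Plane

We first show that every $\omega$ with $\operatorname{Re}\omega\ge0$ is stable. This spectral problem was studied numerically by Klauder and Petersen [14]. Our argument rests on a cancellation of off-diagonal terms like the one known for the Gribov operator [15].

Let $v$ be an eigenfunction. Then $F=e^{-\Phi/2}v$ solves $F''+WF'=pF$. Its moments $M_n=\int x^nF\,dx$, with $n$ of the same parity as $F$, obey

$$[p+(n+1)\omega]M_n=n(n-1)M_{n-2}-(n+3)M_{n+2}. \tag{15}$$

Choose weights $d_n>0$ with $(n+2)(n+1)d_{n+2}=(n+3)d_n$. When we multiply (15) by $d_n\bar M_n$ and sum the real parts, the right side telescopes:

$$\sum_{n\le m}d_n\operatorname{Re}[p+(n+1)\omega]\,|M_n|^2=-(m+3)d_m\operatorname{Re}(\bar M_mM_{m+2}). \tag{16}$$

The sign of the boundary term follows from (7). With $X=x^2$ and $q=m/2-2$,

$$M_m=\int_0^\infty X^qe^{-X^2/4-\omega X/2}B(X)\,dX,$$

where $B$ is bounded and tends to one. Put $X=X_q+s$ with $X_q=\sqrt{2q}$. The ratio of $X^qe^{-X^2/4}$ to its value at $X_q$ is at most $e^{-s^2/4}$, and it tends to $e^{-s^2/2}$ as $m\to\infty$. Dominated convergence gives

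$$M_m=X_q^q\,e^{-X_q^2/4-\omega X_q/2}\left[\sqrt{2\pi}\,e^{\omega^2/8}+o(1)\right].$$

The integrand of $M_{m+2}$ has the extra factor $X_q+s$, so $M_{m+2}/M_m=X_q[1+o(1)]$. The right side of (16) is therefore negative for large $m$. This is impossible when $\operatorname{Re}p\ge0$ and $\operatorname{Re}\omega\ge0$.

### B. Strip around the Negative Axis

For the double well we need in addition that, for any $G\ge1$, all $\omega$ with

$$-G\le\operatorname{Re}\omega\le0,\qquad|\operatorname{Im}\omega|\le\tfrac52\varepsilon_G,\qquad\varepsilon_G=\frac{e^{-G^2/8}}{2\sqrt{1+G}}, \tag{17}$$

are stable.

Write $\omega=\omega_0+i\omega_1$, and let the index $0$ mark quantities at $\omega_0$. Then $\operatorname{Re}U=U_0-\omega_1^2x^2/4$. The positive function

$$h(x)=e^{\xi^2}\int_\xi^\infty e^{-s^2}ds,\qquad\xi=\tfrac12(x^2+\omega_0),$$

satisfies $-h'+W_0h=x$. Consequently $\psi=e^{-\Phi_0/2}h$ obeys $-\psi''+U_0\psi=\psi/h$. For an eigenfunction $v$, partial integration then yields

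$$-\operatorname{Re}p\int|v|^2dx=\int\left[\psi^2\left|(v/\psi)'\right|^2+\left(\frac1h-\frac{\omega_1^2x^2}4\right)|v|^2\right]dx. \tag{18}$$

For $\xi\ge0$ we have $x^2\le2\xi+G$ and $h\le\min\{\sqrt\pi/2,1/(2\xi)\}$. For $\xi<0$ we have $x^2\le G$ and $h\le\sqrt\pi e^{G^2/4}$. In both cases

$$x^2h\le2(1+G)e^{G^2/4}=\frac1{2\varepsilon_G^2}.$$

Thus $\omega_1^2x^2h/4\le25/32$, and (18) forces $\operatorname{Re}p<0$.

### C. Uniform Bound

Let $\mathcal K$ be a compact set of stable values. Then there are $\eta,C>0$, depending on $\mathcal K$, such that

$$|Y|+1/|Y|\le C(1+|p|)^{1/2}\quad\text{for }\omega\in\mathcal K,\ |\lambda-1|\le\eta,\ p\in\Sigma_\eta. \tag{19}$$

To see this, choose $M>0$ so that $|\arg(U+M)|\le\pi/8$ for all real $x$, $\omega\in\mathcal K$, and $|\lambda-1|\le1/10$. For large $p\in\Sigma_{1/10}$ we have $|\arg(p-M)|\le2\pi/3$. Take the positive axis as the path and $\chi=\mp\pi/4$, with sign opposite to that of $\operatorname{Im}p$. Then (13) holds with $Q=k^2=|p|$, and (14) gives (19).

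For bounded $p$, the continuous function $v(0)v'(0)$ has no zero on the compact set where $\omega\in\mathcal K$, $\lambda=1$, and $\operatorname{Re}p\ge0$. It therefore has none on a small neighborhood of that set, which completes the proof of (19).

## IV. LARGE COMPLEX DAMPING

Now let $\operatorname{Re}\omega>0$, and set

$$\alpha=\frac\pi2-|\arg\omega|,\qquad\varphi=\arg\lambda,\qquad\Lambda=\frac{|\omega|^2}{|\lambda|},\qquad k=(|\omega|+|p|)^{1/2}.$$

In the next two subsections we assume

$$\varphi\arg\omega\le0,\qquad|\varphi|\le\min\{0.1,\,2.1\alpha\},\qquad\alpha^3\Lambda^2\ge C_0, \tag{20}$$

with a large absolute constant $C_0$. The factor $2.1$ is chosen larger than $2$ because this will let the contour of Sec. V curve away from the unit circle.

### A. Choice of Path

By complex conjugation we may take $\varphi\ge0$ and $\arg\omega=-2\theta$, where $\theta=\pi/4-\alpha/2$. With $x=x_*y$ and $x_*=|\omega/\lambda|^{1/2}$,

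$$W=|\omega|x_*V(y),\qquad V(y)=e^{-2i\theta}y+e^{i\varphi}y^3.$$

We construct a path along which

$$|\arg V|\le\frac\pi4-\frac\alpha8,\qquad|V|\ge c|y|,\qquad|2\vartheta|\le\frac\pi2-\frac\alpha2. \tag{21}$$

Let $\mathcal S$ denote the smaller sector $|\arg V|\le\pi/4-\alpha/4$. It contains the sector $|\arg V|\le\pi/8$.

The first piece of the path is $y=se^{i\theta}$ with $0\le s\le1/\sqrt3$. On it,

$$V=se^{-i\theta}(1+s^2e^{i\beta}),\qquad\beta=\pi-2\alpha+\varphi\in[0,\pi+\alpha/10].$$

The argument of the bracket lies between $-\alpha/20$ and $\arcsin(1/3)<\pi/8$. Hence $V\in\mathcal S$ and $|V|\ge2s/3$.

The second piece starts at $y_1=e^{i\theta}/\sqrt3$ and is $y=y_1+\tau e^{-i\varphi/2}$ with $\tau\ge0$. On it,

$$V=V(y_1)+2\tau\sin(\alpha-\varphi/2)+\sqrt3\,\tau^2e^{i\theta}+\tau^3e^{-i\varphi/2}. \tag{22}$$

The first, third, and fourth terms lie in $\mathcal S$, and so does their sum. This sum has modulus at least

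$$\frac1{\sqrt2}\left(\frac2{3\sqrt3}+\sqrt3\,\tau^2+\tau^3\right)\ge\tau.$$

The linear term is either nonnegative, and then lies in $\mathcal S$, or has modulus at most $\alpha\tau/10$. In the second case it changes the argument by at most $\arcsin(\alpha/10)<\alpha/8$.

Finally we round the corner, replacing the part within distance $d=\sqrt\alpha/100$ of $y_1$ by a tangent circular arc. The turning angle is less than one radian, so the curvature is at most $1/d$. Since $|V'(y_1)|\le2\alpha$, on the arc we have

$$|V-V(y_1)|\le2\alpha d+\sqrt3\,d^2+d^3\le\frac\alpha{10}|V(y_1)|.$$

The tangent angle satisfies $-\varphi/2\le\vartheta\le\theta$ everywhere. This establishes (21).

### B. Bound on the Weyl Function

The potential is

$$U=|\omega|\left(\tfrac14\Lambda V^2+\tfrac32e^{i\varphi}y^2\right)+\tfrac12\omega.$$

Inside the bracket, the second term has relative size $O(1/\Lambda)$, which is much smaller than $\alpha$ by (20). The first summand of $U$ therefore has argument at most $\pi/2-\alpha/8$ in absolute value, and modulus at least $c|\omega x|^2$.

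For $p\in\Sigma_{\alpha/32}$ choose $\chi=\mp\alpha/16$, with sign opposite to that of $\operatorname{Im}p$. After multiplication by $e^{i\chi}$, both summands of $U$, as well as $p$ and $e^{-2i\vartheta}$, lie in the sector $|\arg|\le\pi/2-\alpha/32$. The first two terms of (12) thus contribute at least $c\alpha(|v'|^2+Q|v|^2)$, where

$$Q=|\omega x|^2+k^2.$$

The last term of (12) occurs only on the arc. There

$$\frac{|d\vartheta/d\sigma|}{\sqrt Q}\le\frac C{d\,|\omega|x_*^2}\le\frac C{\sqrt\alpha\,\Lambda}\le\frac{C\alpha}{\sqrt{C_0}},$$

so it is absorbed for large $C_0$. Hence (13) holds with $b=c\alpha$.

Along the path $\arg(\lambda x^4)\to-\varphi$, so $J\to0$ by (7). Moreover $|U|\le C|\omega|$ for $\sigma\le1/k$. From (14) we conclude that, under (20),

$$|Y|/k+k/|Y|\le C/\alpha\qquad\text{for }p\in\Sigma_{\alpha/32}. \tag{23}$$

### C. Finite Interval

Near $\lambda=0$ we need an approximation to $Y$ that is holomorphic in a full disc. Let $\lambda$ now have arbitrary phase, and assume

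$$\alpha\ge\alpha_0=1/6000,\qquad\ell\ge1,\qquad|\lambda|\ell^2\le c_1|\omega|^2, \tag{24}$$

with a small absolute constant $c_1\le1/16$. Define $Y_\ell$ by (8), using the solution of (6) with $v=0$ and $v'=1$ at $x=\ell/\sqrt\omega$.

On the segment $x=s/\sqrt\omega$, $0\le s\le\ell$, we have $U=\frac14\omega(s^2+2)[1+O(c_1)]$ and $e^{-2i\vartheta}=\omega/|\omega|$. So for $p\in\Sigma_{\alpha_0/32}$, inequality (13) holds with the above $Q$ and an absolute $b$. It follows that $Y_\ell$ is holomorphic in $(p,\omega,\lambda)$ and that

$$|Y_\ell|/k+k/|Y_\ell|\le C. \tag{25}$$

Let $\tilde Y$ be either $Y_{\ell'}$, for some $\ell'\ge\ell$ obeying (24), or $Y$, if (20) also holds. In the latter case the segment lies in the first straight piece of the path of Sec. IV A, because $|y|\le1/4$ on it. We claim that

$$|Y_\ell-\tilde Y|/k+k\,|1/Y_\ell-1/\tilde Y|\le Ce^{-c\ell^2}. \tag{26}$$

Normalize the two corresponding solutions by $v_1(0)=v_2(0)=1$. Each has $J\ge0$ on the segment and $J(0)\le Ck$. By (13),

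$$-dJ/d\sigma\ge c\sqrt Q\,|vv'|\ge c|\omega|\sigma J,$$

so $J\le Cke^{-c|\omega|\sigma^2}$. Using (13) again, the integral of $|v_j'|^2+Q|v_j|^2$ over the outer half of the segment is at most $Cke^{-c\ell^2}$.

The Wronskian $v_1v_2'-v_1'v_2$ is constant and equals $Y_\ell-\tilde Y$. Therefore

$$2\sqrt Q\,|Y_\ell-\tilde Y|\le\sum_{j=1,2}\left(|v_j'|^2+Q|v_j|^2\right).$$

Integration over the outer half, where $\int\sqrt Q\,d\sigma\ge3\ell^2/8$, bounds the first term of (26). The bound on the second follows from (23) and (25).

## V. VARIATIONAL PERTURBATION THEORY

From here on, $c$ and $C$ may depend on $\gamma$ and on the number $\rho$ introduced below, but never on $N$, $x$, $x_0$, or $t$. We assume $N\ge N_0(\gamma,\rho)$. Numbered constants remain absolute.

### A. Resummation Procedure

In (5) we substitute $\lambda=\delta$ and

$$\omega(\delta)=\gamma+\kappa(1-\delta)+\varepsilon\ln\left[1+\frac{\kappa(1-\delta)}a\right],\qquad\kappa=\rho\sqrt N. \tag{27}$$

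Here $\rho$ is any fixed number not smaller than an absolute constant $\rho_0$, determined in Sec. V C. The other parameters are

$$\begin{aligned}\gamma>0:&\quad\varepsilon=0,\quad a=\gamma,\\ \gamma\le0:&\quad\varepsilon=\varepsilon_G,\quad a=e^{-G/\varepsilon},\quad G=1+|\gamma|.\end{aligned} \tag{28}$$

The original problem is recovered at $\delta=1$. Put $f(\delta)=P(x,t|x_0;\omega(\delta),\delta)$, and let $S_Nf$ be the sum of the Taylor coefficients of $f$ at $\delta=0^+$ up to order $N$. The variational approximation is

$$P^{(N)}=S_Nf=\sum_{n=0}^N\sum_{m=0}^{N-n}\frac1{m!}\,\partial_\delta^mP_n(x,t|x_0;\omega(\delta))\Big|_{\delta=0}. \tag{29}$$

It requires only $P_0,\dots,P_N$. For $\varepsilon=0$ it is the usual $\delta$-expansion around a Brownian motion with trial damping $\gamma+\kappa$. For $\varepsilon>0$ the logarithm adds a linear counterterm to the drift in each order.

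### B. Complex $\delta$-Plane

Let $\Omega$ be the set of $\delta=re^{i\varphi}$, $|\varphi|\le\pi$, with

$$r\le1+\frac a{2\kappa}+\frac{\min\{\varphi^2,0.01\}}{100}. \tag{30}$$

The chord $\operatorname{Re}\delta=0.999$ divides it into closed parts $\Omega_0\ni0$ and $\Omega_1\ni1$. In $\Omega_1$ we have $|\varphi|\le0.1$. The variable $w=a+\kappa(1-\delta)$ satisfies $\operatorname{Re}w\ge a/2$ throughout $\Omega$. In terms of $w$, the damping is independent of $N$:

$$\omega=w\quad(\gamma>0),\qquad\omega=1-a+w+\varepsilon\ln w\quad(\gamma\le0).$$

Every $w$ with $\operatorname{Re}w\ge a/2$ gives a stable $\omega$. By Sec. III A we need only consider the case $\gamma\le0$ and $\operatorname{Re}\omega<0$. Since $\varepsilon<1/3$ and $a<1/20$, this case requires $|w|<e^{-0.95/\varepsilon}<\varepsilon/2$. Then

$$|\operatorname{Im}\omega|\le\tfrac12(1+\pi)\varepsilon<\tfrac52\varepsilon,\qquad\operatorname{Re}\omega\ge\gamma-\tfrac12a-\varepsilon\ln2\ge-G,$$

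so (17) applies. This explains the logarithm: it reaches the negative value $\gamma$ through a thin strip of stable dampings.

For $|w|\ge1$ and either sign of $\gamma$, the formulas for $\omega$ show that $\operatorname{Im}\omega$ has the sign of $\operatorname{Im}w$, and that

$$\operatorname{Re}\omega\ge\operatorname{Re}w,\qquad|\omega|\ge|w|,\qquad\tan\alpha\ge\min\{1,\operatorname{Re}w/|\operatorname{Im}w|\}.$$

In $\Omega_1$, condition (30) implies

$$\operatorname{Re}w\ge a/2+0.489\,\kappa\varphi^2,\qquad|\operatorname{Im}w|\le1.001\,\kappa|\varphi|.$$

For $|w|\ge1$ this gives $\alpha\ge|\varphi|/2.1$ and $\alpha\ge c\kappa^{-1/2}$. In addition $\alpha\ge a/(2|\omega|)$, so $\alpha^3\Lambda^2\ge a^3|w|/9$. Hence (20) and (23) hold once $|w|$ exceeds a constant $w_0$.

For $|w|\le w_0$ we have $\delta=1+O(1/\kappa)$, and $\omega$ lies in a fixed compact set of stable values. There (19) applies.

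The two cases together allow us to use (11) on all of $\Omega_1$, with $\eta=c\kappa^{-1/2}$ and $M=C\kappa^{1/2}$. Thus $f$ is continuous on $\Omega_1$, holomorphic in its interior, and

$$|f|\le\mathcal E\,e^{C|\omega|R^2},\qquad\mathcal E=\exp\left\{C\left[R^4+N^{1/4}R^2(1+t^{-1})\right]\right\}. \tag{31}$$

Constants and powers of $N$ will be absorbed into $\mathcal E$.

### C. Taylor Coefficients

In $\Omega_0$ we have $\operatorname{Re}\omega\ge\kappa/2000$ and $|\omega|\le3\kappa$, so $\alpha\ge\alpha_0$. For $j\ge1$ define

$$\ell_j=c_2\kappa\sqrt j,\qquad f_j=\mathcal I[Y_{\ell_j},1/Y_{\ell_j}],$$

with $c_2$ so small that (24) holds whenever $j|\delta|\le2$. Then $f_1$ is holomorphic on $\Omega_0$ and obeys the bound (31) there.

We now insert (26) into (11). The factor $e^{C\kappa R^2}$ is controlled by $C\kappa R^2\le c\kappa^2+C'R^4$, with $c$ as small as we like. We obtain an absolute constant $c_3$ such that

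$$|f_{j+1}-f_j|\le\mathcal Ee^{-c_3j\kappa^2},\qquad|f-f_j|\le\mathcal Ee^{-c_3j\kappa^2}. \tag{32}$$

The first inequality holds on the disc $|\delta|\le1/(2j)$. The second holds for real $0<\delta\le1/(2j)$, and for $j=1$ also on the chord.

By Cauchy's estimate, the $n$th Taylor coefficient of $f_{j+1}-f_j$ is at most $(2j)^n\mathcal Ee^{-c_3j\kappa^2}$. The coefficients of $f_j$ therefore have limits $e_n$ as $j\to\infty$.

These limits are the coefficients of $f$. Indeed, fix $\kappa,x,x_0,t$, take $\delta>0$ small, and put $m=\lfloor1/(4\delta)\rfloor$. Then

$$f=f_1+\sum_{j<m}(f_{j+1}-f_j)+O(e^{-cm}).$$

The Taylor remainder of the $j$th summand after order $n$ is at most $2(2j\delta)^{n+1}\mathcal Ee^{-c_3j\kappa^2}$, and these bounds sum to $O(\delta^{n+1})$. The coefficients of the omitted summands $j\ge m$ sum to $O(e^{-cm})$. Hence $f=\sum_{i\le n}e_i\delta^i+O(\delta^{n+1})$, as claimed.

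We now fix $\rho_0=2/\sqrt{c_3}$, so that $c_3\kappa^2\ge4N$. It follows that

$$|S_Nf-S_Nf_1|\le(N+1)\,\mathcal E\sum_{j\ge1}(2j)^Ne^{-4jN}\le\mathcal Ee^{-N}.$$

### D. Exponential Convergence

We use the contour formula for the remainder [5, 6, 8], with a different function on each side of the chord:

$$f(1)-S_Nf_1=\frac1{2\pi i}\oint_{\partial\Omega_1}\frac{f\,d\delta}{\delta^{N+1}(\delta-1)}+\frac1{2\pi i}\oint_{\partial\Omega_0}\frac{f_1\,d\delta}{\delta^{N+1}(\delta-1)}.$$

The chord is traversed in both directions, so only $f-f_1$ contributes there. By (32), its contribution is at most $\mathcal E\,(0.999)^{-N}e^{-4N}\le\mathcal Ee^{-N}$.

On the outer boundary, (30) gives

$$|\delta|^{-N}\le Ce^{-aN/(2\kappa)-cN\varphi^2},\qquad|\delta-1|\ge\frac a{2\kappa},\qquad|\omega|\le C(1+\kappa|\varphi|).$$

The growth allowed by (31) is compensated by the Gaussian factor, because

$$C\kappa|\varphi|R^2-cN\varphi^2\le C'\rho^2R^4.$$

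The outer boundary therefore contributes at most $\mathcal Ee^{-aN/(2\kappa)}$.

Collecting the estimates, we arrive at the main result. *For every real $\gamma$ and every $\rho\ge\rho_0$ there are constants $C$ and $N_0$ such that the approximation (27)–(29) satisfies*

$$\left|P^{(N)}(x,t|x_0)-P(x,t|x_0)\right|\le\exp\left\{-\frac a{2\rho}\sqrt N+C\left[R^4+N^{1/4}R^2\left(1+\frac1t\right)\right]\right\} \tag{33}$$

*for all $N\ge N_0$, all real $x$ and $x_0$, and all $t>0$.* In particular, for bounded $x,x_0$ and any $t_0>0$, the error is $O(e^{-c\sqrt N})$ uniformly in $t\ge t_0$.

### E. Distance between Distributions

Reference [11] measures accuracy by the distance $\Delta(t)=\frac12\int|P^{(N)}-P|\,dx$. To bound it, let $\nu$ be any initial probability distribution and $P_\nu$ the resulting density. We define

$$P_\nu^{(N)}(x,t)=\int_{|x_0|\le L}P^{(N)}(x,t|x_0)\,\nu(dx_0)\quad\text{for }|x|\le2L,$$

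and $P_\nu^{(N)}=0$ otherwise, where $L=\zeta N^{1/8}$. Given $t_0>0$, choose $\zeta>0$ so small that the right side of (33) is at most $e^{-a\sqrt N/(4\rho)}$ in this window, for $t\ge t_0$ and large $N$.

It remains to bound the exact probability outside the window. The function $H=e^{x^4/8}$ satisfies $H''-WH'\le C-H$, so $\langle H(x(t))\rangle\le C+H(x_0)$ at all times. For $|x_0|\le L$, the probability of $|x(t)|>2L$ is therefore at most $Ce^{-L^4}$. With constants that may also depend on $t_0$, we obtain

$$\sup_{t\ge t_0}\Delta(t)\le Ce^{-c\sqrt N}+\tfrac12\,\nu\left(|x_0|>\zeta N^{1/8}\right). \tag{34}$$

The distance thus tends to zero, uniformly in time, for every initial distribution. The bound is $O(e^{-c\sqrt N})$ for compact support and $O(e^{-cN^{1/4}})$ for the Gaussian initial distributions of Ref. [11].

## VI. NORMALIZATION CONSTANT

We now examine the usual expansion, $\varepsilon=0$, for arbitrary real $\gamma$ in the stationary limit. The rate turns out to be set by complex zeros of a partition function. This mechanism was identified in Ref. [5] for the logarithm of that function.

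### A. Complex Zeros

The normalization constant of the stationary density is $\mathcal N=1/Z(\gamma)$, where

$$Z(z)=\int_{-\infty}^\infty e^{-zx^2/2-x^4/4}dx=2^{1/4}\sqrt\pi\,e^{z^2/8}D_{-1/2}(z/\sqrt2).$$

We use two standard facts about the parabolic cylinder function $D_{-1/2}$ [16]. First, $Z(z)\sim\sqrt{2\pi/z}$ as $z\to\infty$ in closed subsectors of $|\arg z|<3\pi/4$. Second, $Z$ has infinitely many zeros $z_j$, all of them simple.

None of the zeros is real, and only finitely many lie to the right of any vertical line. Hence $\gamma_c=\max_j\operatorname{Re}z_j$ exists.

At $p=0$ the solution (7) is proportional to $e^{\Phi/2}\int_x^\infty e^{-\Phi}dx'$. This gives

$$\tfrac12Y(0)=\lambda^{1/4}\big/Z(\omega/\sqrt\lambda), \tag{35}$$

and Sec. III A shows that $\gamma_c<0$.

### B. Exact Rate

The estimates of Sec. V C use only the bounds on $\omega$ in $\Omega_0$ and the validity of (20) on the chord and for small $\delta>0$. They therefore remain valid for $\varepsilon=0$ and any $\gamma$.

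For $x=x_0=0$ and $t\to\infty$, Eq. (10) gives $f_j\to Y_{\ell_j}(0)/2$, and the bounds (32) are uniform in $t\ge1$. Hence $P^{(N)}(0,t|0)$ tends to $\mathcal N^{(N)}=S_Nf$, where $f$ is now the function (35).

Replace $a/2$ in (30) by a number $b>\max\{0,\gamma-\gamma_c\}$, chosen so that no zero lies on the line $\operatorname{Re}z=\gamma-b$. In $\Omega_1$ we then have $\operatorname{Re}\omega\ge\gamma-b$. For large $|\omega|$ the asymptotic form of $Z$ applies, and for bounded $\omega$ we have $\omega/\sqrt\delta=\omega+O(1/\kappa)$. It follows that $f=O(\kappa^{1/2})$ on the outer boundary of $\Omega_1$. Its only poles in $\Omega_1$ are simple ones at points $\delta_j$ with

$$\ln\delta_j=\frac{\gamma-z_j}\kappa+\frac{s_j}{\kappa^2}+O(\kappa^{-3}),\qquad\operatorname{Re}z_j>\gamma-b,$$

where the $s_j$ are constants.

The residue of $f/[\delta^{N+1}(\delta-1)]$ at $\delta_j$ is $\delta_j^{-N}[1+o(1)]/[(z_j-\gamma)Z'(z_j)]$. Including these residues in the argument of Sec. V D gives

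$$\mathcal N^{(N)}-\mathcal N=\sum_j[A_j+o(1)]\,e^{(z_j-\gamma)\sqrt N/\rho}+O\left(Ne^{-b\sqrt N/\rho}\right),$$

where the sum is finite and all $A_j\ne0$.

After removal of their common modulus, the terms with $\operatorname{Re}z_j=\gamma_c$ form a nonzero trigonometric sum in $\sqrt N$. Such a sum has positive mean square and a bounded derivative. Since the gaps between successive values of $\sqrt N$ shrink to zero, it cannot tend to zero along this sequence. We conclude that

$$\limsup_{N\to\infty}\frac{\ln|\mathcal N^{(N)}-\mathcal N|}{\sqrt N}=-\frac{\gamma-\gamma_c}\rho. \tag{36}$$

For $\gamma>0$, this shows that $\sqrt N$ in (33) cannot be replaced by a higher power of $N$. For $\gamma<\gamma_c$, the usual approximations with $\kappa=\rho\sqrt N$ are unbounded in the stationary limit. In the original units this is the weakly coupled double well, $\gamma<\gamma_c\sqrt{gD}$, for which the expansion with the logarithmic counterterm still converges.

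## VII. SUMMARY

We have proved that the weak-coupling series of the FP equation with drift (2) can be resummed variationally for all $g>0$ and all real $\gamma$. The error bounds (33) and (34) hold uniformly from any positive time to the stationary limit. For the anharmonic oscillator they apply to the usual $\delta$-expansion, and the power $\sqrt N$ in (33) is sharp. For a deep double well that expansion diverges in the stationary limit, whereas the modified expansion (27) converges.

The results concern the density with a prescribed variational parameter. They do not decide whether the cumulant version of Ref. [11], optimized separately at each point, converges. We have also not optimized the constants, and the guaranteed rate constant $a$ becomes very small for high barriers.
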